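\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\bar{\mathcal{O}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Bimeromorphic invariants without weak factorization]
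{Bimeromorphic invariants from Bott--Chern hypercohomology without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Yang and X.~Yang obtained bimeromorphic invariants of compact complex manifolds by comparing the cohomology of the sheaf of pluriharmonic functions with truncated holomorphic de Rham cohomology and with de Rham cohomology.
We give a short proof of their theorem which needs no blow-up formula, no weak factorization and no resolution of singularities.
Two exact sequences express the invariants through subspaces of $H^{k}(X,\cO_X)$ and of its conjugate.
The Poincar\'e--Lelong formula then shows that the graph of a bimeromorphic map identifies these subspaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%====================================================================
\section{Introduction}

\subsection{Background}
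The bimeromorphic invariance of a cohomological quantity is usually proved in two steps.
One computes the cohomology of a blow-up with smooth center, and one reduces an arbitrary bimeromorphic map to such blow-ups by the weak factorization theorem of Abramovich--Karu--Matsuki--W{\l}odarczyk \cite{AKMW02}.
The second step rests in turn on Hironaka's resolution of singularities \cite{Hir64}.

For Schweitzer's Bott--Chern hypercohomology \cite{Sch07}, the first step has been carried out in several ways.
S.~Yang and X.~Yang \cite[Theorem 3.7]{YY22} use relative Dolbeault sheaves and higher direct images along a projective bundle.
Stelzig determines the double complex of a blow-up up to $E_1$-isomorphism \cite{Ste21a}, which suffices by his structure theory of double complexes \cite{Ste21b,Ste22}.
Recently, Liu--Rao \cite{LR26} proved a blow-up formula in the derived category, with general coefficients.

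\subsection{Motivation and results}
In bi-degree $(1,1)$, the $k$-th Bott--Chern hypercohomology of $X$ is $H^{k-1}(X,\cH_X)$, where $\cH_X$ is the sheaf of complex-valued pluriharmonic functions.
The invariants of \cite{YY22} compare this group with two others, to which the center of a blow-up contributes the same summands.
Since these summands are computed only to be cancelled, one may ask the following.

\begin{prob}
Can the invariance be seen directly on the graph of a bimeromorphic map?
\end{prob}

We show that it can, and so obtain a new proof of the main theorem of Yang--Yang \cite[Theorem 1.1]{YY22}.

\begin{thm}[=Theorem \ref{thm-i} \& Theorem \ref{thm-ii}]\label{main}
Let $X$ be a compact complex manifold and let $k\geq1$.
The following are bimeromorphic invariants of $X$:
\begin{enumerate}
\item[(i)] the kernel and the cokernel of the map
$$
\fC^{k}:H^{k-1}(X,\cH_X)\longrightarrow H^{k-1}(X,\Omega_X^{\bullet\geq1})
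$$
induced by $\partial$, and hence the integer
$$
\spadesuit^{k}(X)=\dim H^{k-1}(X,\Omega_X^{\bullet\geq1})-\dim H^{k-1}(X,\cH_X);
$$
\item[(ii)] the integer
$$
\clubsuit^{k}(X)=\dim H^{k}_{dR}(X;\CC)-\dim H^{k-1}(X,\cH_X).
$$
\end{enumerate}
\end{thm}

The isomorphisms in (i) are given by integration over the graph, which may be singular.
Besides basic properties of sheaves and analytic sets, the proof uses only the four textbook facts (F1)--(F4) of Section \ref{pullback}.
In particular, it does not assume the classical invariance of $H^{k}(X,\cO_X)$, which is ordinarily deduced from Hironaka's theorems (cf.\ \cite[\S\,2]{Uen75}).

We owe the following ideas to earlier work.
For algebraic varieties, Chatzistamatiou--R\"ulling \cite{CR11} proved the birational invariance of $H^{k}(X,\cO_X)$ without resolution.
They show that the graph composed with its transpose equals the diagonal plus a cycle which acts trivially.
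Section \ref{graph} is an analytic version of this idea.
In place of their Chow groups with supports and cycle maps, it has one integral over the deformation to the normal cone, a construction taken from intersection theory \cite[Chapter 5]{Ful98}.
Comparing cohomologies by means of currents goes back at least to Wells \cite{Wel74}.
The lower row of \eqref{diagram} below appears, as a sequence of complexes, in \cite[\S\S\,2, 5]{YY22}, where it serves to compute examples.
Finally, Stelzig \cite{Ste21b} deduced from his blow-up formula that the multiplicities of the zigzags meeting the boundary of the Dolbeault double complex are bimeromorphic invariants.
Combined with Lemma \ref{sequences}, this would give another route to Theorem \ref{main}, again through blow-ups.

Section \ref{bc} contains the two exact sequences, and Section \ref{graph} studies the action of the graph.
Theorem \ref{main} is deduced in Section \ref{invariance}, and Section \ref{examples} gives two examples.
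The blow-up formula of \cite{YY22} and its by-product for threefolds \cite[Theorem 1.2]{YY22} are neither used nor reproved.

\subsection*{Conventions}
Throughout, $X$ and $Y$ are compact complex manifolds of dimension $n\geq1$.
Arguing on each component, we assume that they are connected.
We write:
\begin{itemize}
\item $\cO_X$ and $\bO_X$ for the sheaves of holomorphic and of anti-holomorphic functions;
\item $\cZ_X$ for the sheaf of closed holomorphic $1$-forms;
\item $\Omega_X^{\bullet\geq1}$ for the complex $\Omega^1_X\to\Omega^2_X\to\cdots$, with $\Omega^1_X$ in degree $0$ as in \cite{YY22};
\item $h^{0,k}$ for the common dimension of the complex conjugate spaces $H^{k}(X,\cO_X)=H^{0,k}_{\db}(X)$ and $H^{k}(X,\bO_X)=H^{k,0}_{\partial}(X)$;
\item $f^{\star}$ for the pullback of forms, which are smooth unless stated otherwise.
\end{itemize}

%====================================================================
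\section{Bott--Chern hypercohomology in bi-degree \texorpdfstring{$(1,1)$}{(1,1)}}\label{bc}

If $\partial\db u=0$, then $\partial u$ is a closed holomorphic $1$-form, and it vanishes exactly when $u$ is anti-holomorphic.
The holomorphic Poincar\'e lemma therefore gives a commutative diagram with exact rows
\begin{equation}\label{diagram}
\vcenter{\xymatrix@R=0.6cm{
0\ar[r]&\CC_X\ar[r]\ar[d]&\cO_X\ar[r]^{\partial}\ar[d]&\cZ_X\ar[r]\ar@{=}[d]&0\\
0\ar[r]&\bO_X\ar[r]&\cH_X\ar[r]^{\partial}&\cZ_X\ar[r]&0.}}
\end{equation}
It also shows that $\Omega_X^{\bullet\geq1}$ resolves $\cZ_X$.
Thus $\fC^{k}$ is the map $H^{k-1}(X,\cH_X)\to H^{k-1}(X,\cZ_X)$ given by the lower row.
(In \cite[\S\,4]{YY22} this map is written on fine resolutions, up to a sign which affects neither kernel nor cokernel.)

The inclusions of $\CC_X$ in $\cO_X$ and in $\bO_X$ induce maps
$$
a^{k}:H^{k}_{dR}(X;\CC)\longrightarrow H^{k}(X,\cO_X),\qquad
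\bar a^{k}:H^{k}_{dR}(X;\CC)\longrightarrow H^{k}(X,\bO_X).
$$
They send the class of a closed form or current to the class of its component of bi-degree $(0,k)$ and $(k,0)$, respectively.

\begin{defn}
We set
$$
P^{k}(X)=\im a^{k}\subset H^{k}(X,\cO_X),\qquad
N^{k}(X)=\bar a^{k}(\ker a^{k})\subset H^{k}(X,\bO_X).
$$
\end{defn}

\begin{lem}\label{sequences}
For $k\geq1$ there are exact sequences of finite-dimensional spaces
\begin{gather}
0\to\frac{H^{k-1}(X,\cO_X)}{P^{k-1}(X)}\to H^{k-1}(X,\cZ_X)\xrightarrow{\ \delta\ }H^{k}_{dR}(X;\CC)\to P^{k}(X)\to0,\label{seq-P}\\
0\to\frac{H^{k-1}(X,\bO_X)}{N^{k-1}(X)}\to H^{k-1}(X,\cH_X)\xrightarrow{\ \fC^{k}\ }H^{k-1}(X,\cZ_X)\to N^{k}(X)\to0.\label{seq-N}
\end{gather}
\end{lem}

\begin{proof}
The long exact sequence of the upper row of \eqref{diagram} gives \eqref{seq-P}, with $\delta$ the connecting map.
By naturality, the connecting map $H^{j-1}(X,\cZ_X)\to H^{j}(X,\bO_X)$ of the lower row is $\bar a^{j}\circ\delta$.
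Since $\im\delta=\ker a^{j}$, its image is $N^{j}(X)$ for every $j\geq0$.
This gives \eqref{seq-N}.
All terms are finite-dimensional because de Rham and Dolbeault groups are.
\end{proof}

%====================================================================
\section{Geometry of the graph}\label{graph}

We now show that a bimeromorphic map preserves the subspaces $P^{k}$ and $N^{k}$ together with their ambient spaces.

\subsection{Pullback by a bimeromorphic map}\label{pullback}
We use the following classical facts.
For the first two see \cite{Ser55} or \cite{Dem12}, and for the last two see \cite{Lel57} and \cite[\S\S\,14, 16]{Chi89}.
\begin{enumerate}
\item[(F1)] On any complex manifold, the inclusion of forms in currents induces isomorphisms on $d$-, $\db$- and $\partial$-cohomology.
\item[(F2)] (Serre duality) Integration defines a perfect pairing between the finite-dimensional spaces $H^{0,k}_{\db}(X)$ and $H^{n,n-k}_{\db}(X)$.
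\item[(F3)] (Lelong) Let $V$ be a compact irreducible analytic subset of dimension $m$ in a complex manifold. Then $V$ has finite volume, and integration over its regular part is a closed current $[V]$. In particular, $\int_V\db\theta=0$ for every $(m,m-1)$-form $\theta$ defined near $V$.
\item[(F4)] (Poincar\'e--Lelong) For a meromorphic function $\varphi\not\equiv0$ on such a set $V$, one has $\frac{i}{\pi}\partial\db(\log|\varphi|\,[V])=[\operatorname{div}\varphi]$.
\end{enumerate}
Let $t:V\to\PP^1$ be holomorphic and non-constant, and let $V_s$ be the fiber over $s$, counted with multiplicities.
Any two fibers differ by the divisor of a meromorphic function.
So (F4) shows, for every $\db$-closed $(m-1,m-1)$-form $\eta$ on the ambient manifold, that
\begin{equation}\label{constant}
\int_{V_s}\eta\quad\text{is independent of }s\in\PP^1.
\end{equation}

Let $f:Y\dashrightarrow X$ be a bimeromorphic map.
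Its graph $\Gamma\subset Y\times X$ is an irreducible analytic set of dimension $n$.
There are dense Zariski open sets $U\subset Y$ and $U'\subset X$ such that $\Gamma\cap(U\times X)=\Gamma\cap(Y\times U')$ is the graph of a biholomorphism $f:U\to U'$.
For a form $\alpha$ on $X$, define a current $f^{\star}\alpha$ on $Y$ by
\begin{equation}\label{def-pullback}
\int_Y f^{\star}\alpha\wedge\psi=\int_{\Gamma}\mathrm{pr}_X^{\star}\alpha\wedge\mathrm{pr}_Y^{\star}\psi
\end{equation}
for all forms $\psi$ on $Y$.
It is the ordinary pullback over $U$, regarded as an integrable form on $Y$.

The operator $f^{\star}$ is real, preserves bi-degrees, and commutes with $d$ by (F3).
Hence it commutes with $\partial$ and $\db$.
By (F1) it induces maps on $d$-, $\db$- and $\partial$-cohomology, and these commute with $a^{k}$ and $\bar a^{k}$.
Consequently
\begin{equation}\label{inclusions}
f^{\star}P^{k}(X)\subset P^{k}(Y),\qquad f^{\star}N^{k}(X)\subset N^{k}(Y).
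\end{equation}

\subsection{An intersection formula}\label{intersection}
Let $\Delta\subset Y\times Y$ be the diagonal, with normal bundle $\nu$, and let
$$
(y_1,y_2,t):M\longrightarrow Y\times Y\times\PP^1
$$
be the blow-up along $\Delta\times\{0\}$.
The fibers of $t$ are $M_s=Y\times Y$ for $s\neq0$, and $M_0=B+E$.
Here $B$ is the strict transform of $Y\times Y\times\{0\}$, and $E=\PP(\nu\oplus\CC)$ is the exceptional divisor.
On $E$ we have $y_1=y_2$, and this map makes $E$ a $\PP^n$-bundle over $Y$, with fibers $E_y$.

The strict transform $\Sigma$ of $\Delta\times\PP^1$ maps isomorphically onto $\Delta\times\PP^1$.
It is disjoint from $B$, since $\Sigma\cap M_0=\PP(0\oplus\CC)$ and $B\cap E=\PP(\nu\oplus0)$.
By (F1) we can choose a $\db$-closed $(n,n)$-form $\Theta$ on $M$ which is $\db$-cohomologous to $[\Sigma]$.

\begin{lem}\label{theta}
The form $\Theta$ has the following properties:
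\begin{enumerate}
\item[(a)] $\Theta=\db\theta$ near $B$, for some smooth form $\theta$;
\item[(b)] $\int_{M_s}\Theta\wedge(y_1,y_2)^{\star}\xi=\int_{\Delta}\xi$ for all $s\in\PP^1$ and all $\db$-closed $(n,n)$-forms $\xi$ on $Y\times Y$;
\item[(c)] $\int_{E_y}\Theta=1$ for all $y\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
On $M\setminus\Sigma$ the form $\Theta$ is $\db$-exact as a current, so (a) follows from (F1).

The left side of (b) is independent of $s$ by \eqref{constant}.
Averaging it against an area form $\omega$ of mass $1$ on $\PP^1$, we find that it equals
$$
\int_M\Theta\wedge(y_1,y_2)^{\star}\xi\wedge t^{\star}\omega
=\int_{\Sigma}(y_1,y_2)^{\star}\xi\wedge t^{\star}\omega=\int_{\Delta}\xi .
$$

Integration along the fibers of $E\to Y$ commutes with $\db$.
Hence $y\mapsto\int_{E_y}\Theta$ is holomorphic, and so is a constant $c$.
Let $\mu$ be a volume form of mass $1$ on $Y$.
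By (b) for $s=0$, together with (a), we get
$1=\int_B\Theta\wedge y_1^{\star}\mu+\int_E\Theta\wedge y_1^{\star}\mu=0+c$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
Let $\alpha$ and $\beta$ be $\db$-closed forms on $X$ of bi-degrees $(0,k)$ and $(n,n-k)$.
Let $\alpha'$ and $\beta'$ be smooth representatives of the Dolbeault classes of $f^{\star}\alpha$ and $f^{\star}\beta$.
Then
$$
\int_Y\alpha'\wedge\beta'=\int_X\alpha\wedge\beta .
$$
\end{prop}

\begin{proof}
Consider the compact analytic set
$$
\{(z,x_1,x_2)\in M\times X\times X:\ (y_1(z),x_1)\in\Gamma,\ (y_2(z),x_2)\in\Gamma\}.
$$
Its part over $t\neq0$ is $\Gamma\times\Gamma\times(\PP^1\setminus\{0\})$.
The closure $V$ of this part is thus an irreducible component, of dimension $2n+1$.
We apply \eqref{constant} to $t:V\to\PP^1$ and the $\db$-closed $(2n,2n)$-form
$$
\eta=\Theta\wedge x_1^{\star}\alpha\wedge x_2^{\star}\beta .
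$$

\smallskip
\noindent\textbf{The fiber over $1$.}
Here $V_1=\Gamma\times\Gamma$.
Write $f^{\star}\alpha=\alpha'+\db u$ and $f^{\star}\beta=\beta'+\db v$ with currents $u,v$.
If $\boxtimes$ denotes the exterior tensor product of currents on $M_1=Y\times Y$, then
$$
f^{\star}\alpha\boxtimes f^{\star}\beta-\alpha'\boxtimes\beta'
=\db\bigl(u\boxtimes f^{\star}\beta+(-1)^{k}\alpha'\boxtimes v\bigr).
$$
Since $\Theta$ is smooth and $\db$-closed, Lemma \ref{theta}(b) gives
$$
\int_{V_1}\eta=\int_{M_1}\Theta\wedge(f^{\star}\alpha\boxtimes f^{\star}\beta)
=\int_{M_1}\Theta\wedge(\alpha'\boxtimes\beta')=\int_Y\alpha'\wedge\beta'.
$$

\smallskip
\noindent\textbf{The fiber over $0$.}
Let $W$ be an irreducible component of $V_0$.
It has dimension $2n$, and its image in $M$ lies in $B$ or in $E$.

\emph{Case 1: the image lies in $B$.}
By Lemma \ref{theta}(a), $\eta$ is $\db$-exact near $W$.
Hence $\int_W\eta=0$ by (F3).

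\emph{Case 2: $y_2(W)\subset Y\setminus U$.}
Then $x_2(W)$ lies in the nowhere dense set $X\setminus U'$.
So $x_2$ has rank less than $n$ at every regular point of $W$, and it pulls back all $(n,0)$-forms to zero there.
As $\beta$ has bi-degree $(n,n-k)$, we get $x_2^{\star}\beta=0$ on $W$, and $\int_W\eta=0$.

\emph{Case 3: neither of the above holds.}
Then the image of $W$ lies in $E$, where $y_1=y_2$, so $W$ meets the open set $\{y_1\in U,\ y_2\in U\}$.
Over this set, $V$ is the graph of the holomorphic map $(f\circ y_1,f\circ y_2)$, and hence $V\to M$ is an isomorphism there.
Since $M_0=B+E$ and $E|_U$ is connected, there is exactly one such component $W$.
It has multiplicity one and contains a copy of $E|_U$ as a dense Zariski open subset.
By Fubini's theorem and Lemma \ref{theta}(c),
$$
\int_W\eta=\int_{E|_U}\Theta\wedge(f\circ y_1)^{\star}(\alpha\wedge\beta)
=\int_Uf^{\star}(\alpha\wedge\beta)=\int_X\alpha\wedge\beta .
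$$

Thus $\int_{V_0}\eta=\int_X\alpha\wedge\beta$, and the proposition follows from \eqref{constant}.
\end{proof}

\begin{cor}\label{pairs}
For every $k\geq0$, the maps
$$
f^{\star}:H^{k}(X,\cO_X)\longrightarrow H^{k}(Y,\cO_Y),\qquad
f^{\star}:H^{k}(X,\bO_X)\longrightarrow H^{k}(Y,\bO_Y)
$$
are isomorphisms.
They carry $P^{k}(X)$ onto $P^{k}(Y)$ and $N^{k}(X)$ onto $N^{k}(Y)$.
\end{cor}

\begin{proof}
We may assume $k\leq n$.
Let $g=f^{-1}$, whose graph is the transpose of $\Gamma$.
In the notation of Proposition \ref{key}, formula \eqref{def-pullback} for $g$ and for $f$ yields
$$
\int_Xg^{\star}\alpha'\wedge\beta=\int_Y\alpha'\wedge f^{\star}\beta
=\int_Y\alpha'\wedge\beta'=\int_X\alpha\wedge\beta .
$$
By Serre duality, $g^{\star}f^{\star}$ is the identity of $H^{k}(X,\cO_X)$.
Exchanging $f$ and $g$, we see that $f^{\star}$ and $g^{\star}$ are mutually inverse.
By conjugation the same holds for $\bO$.
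The last assertion follows from \eqref{inclusions}, applied to both $f$ and $g$.
\end{proof}

%====================================================================
\section{Proof of the bimeromorphic invariance}\label{invariance}

As before, $f:Y\dashrightarrow X$ is a bimeromorphic map. Let $k\geq1$.

\begin{thm}\label{thm-i}
The map $f$ induces isomorphisms
$$
\ker\fC^{k}_X\cong\ker\fC^{k}_Y,\qquad\coker\fC^{k}_X\cong\coker\fC^{k}_Y .
$$
In particular, $\spadesuit^{k}(X)=\spadesuit^{k}(Y)$.
\end{thm}

\begin{proof}
By \eqref{seq-N} there are canonical isomorphisms
$$
\ker\fC^{k}_X\cong H^{k-1}(X,\bO_X)/N^{k-1}(X),\qquad\coker\fC^{k}_X\cong N^{k}(X).
$$
Corollary \ref{pairs} identifies the right sides with the corresponding spaces for $Y$.
Hence
\begin{equation}\label{spade}
\spadesuit^{k}=\dim\coker\fC^{k}-\dim\ker\fC^{k}=\dim N^{k}+\dim N^{k-1}-h^{0,k-1}
\end{equation}
takes the same value on $X$ and $Y$.
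\end{proof}

\begin{thm}\label{thm-ii}
We have $\clubsuit^{k}(X)=\clubsuit^{k}(Y)$.
\end{thm}

\begin{proof}
By definition, $\clubsuit^{k}(X)-\spadesuit^{k}(X)=\dim H^{k}_{dR}(X;\CC)-\dim H^{k-1}(X,\cZ_X)$.
So \eqref{seq-P} gives
\begin{equation}\label{club}
\clubsuit^{k}=\spadesuit^{k}+\dim P^{k}+\dim P^{k-1}-h^{0,k-1}.
\end{equation}
Each term on the right is invariant, by Theorem \ref{thm-i} and Corollary \ref{pairs}.
\end{proof}

\begin{rem}
Section \ref{intersection} serves only to prove Corollary \ref{pairs}.
A reader who grants resolution of singularities, and the classical fact that modifications between compact manifolds induce isomorphisms on $H^{k}(\cO)$, can omit the deformation argument.
Indeed, let $p$ and $q$ be the projections from a resolution of $\Gamma$ to $Y$ and $X$.
Then $f^{\star}=p_{\star}q^{\star}$ and $p_{\star}p^{\star}=\mathrm{id}$, where $p_{\star}$ is the direct image of currents.
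Thus $f^{\star}=(p^{\star})^{-1}q^{\star}$ on $H^{k}(\cO)$, and likewise $g^{\star}=(q^{\star})^{-1}p^{\star}$, so these maps are mutually inverse.
On the other hand, every proof of Theorem \ref{main} has to use or reprove the invariance of $h^{0,k}$, because \eqref{seq-N} shows that
$$
h^{0,k}=\dim\coker\fC^{k}+\dim\ker\fC^{k+1}.
$$
\end{rem}

%====================================================================
\section{Examples}\label{examples}

The first example compares \eqref{spade} and \eqref{club} with known values.
The second shows why the bi-degrees in Proposition \ref{key} matter.

\begin{ex}[K\"ahler manifolds and the Iwasawa manifold]
Suppose that, for all $k$, every class in $H^{0,k}_{\db}(X)$ contains a $d$-closed form.
Using these forms and their conjugates, we get $P^{k}=H^{k}(X,\cO_X)$ for $k\geq0$ and $N^{k}=H^{k}(X,\bO_X)$ for $k\geq1$, while $N^{0}=0$.
Therefore
$$
\spadesuit^{1}=h^{0,1}-1,\qquad\clubsuit^{1}=2h^{0,1}-1,\qquad
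\spadesuit^{k}=h^{0,k},\qquad\clubsuit^{k}=2h^{0,k}\quad(k\geq2).
$$
This applies to all compact K\"ahler manifolds.
For a quintic threefold and $k=1,2,3$, it gives $\spadesuit^{k}=-1,0,1$ and $\clubsuit^{k}=-1,0,2$.

It also applies to the Iwasawa manifold.
Take the usual holomorphic coframe, with $d\omega^1=d\omega^2=0$ and $d\omega^3=-\omega^1\wedge\omega^2$.
Then $H^{0,\bullet}_{\db}$ has the well-known basis
$$
1,\quad\bar\omega^{1},\quad\bar\omega^{2},\quad
\bar\omega^{1}\wedge\bar\omega^{3},\quad\bar\omega^{2}\wedge\bar\omega^{3},\quad
\bar\omega^{1}\wedge\bar\omega^{2}\wedge\bar\omega^{3},
$$
which consists of $d$-closed forms.
For $k=1,2,3$ we obtain $\spadesuit^{k}=1,2,1$ and $\clubsuit^{k}=3,4,2$.
Both computations agree with \cite[\S\,5]{YY22}.
\end{ex}

\begin{ex}[A blown-up surface]
Let $X$ be the blow-up of a surface $Y$ at a point $o$, with exceptional curve $C$, and let $f:Y\dashrightarrow X$ be the inverse of the blow-down.
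Take coordinates centered at $o$, let $b_1,b_2$ be the slope coordinates of $x_1,x_2$, and write $y_1=(r,rb_1)$ and $y_2=y_1+t(w_1,w_2)$.
Then $V$ has the local equation
$$
r(b_1-b_2)=t(b_2w_1-w_2).
$$
So $V_0$ contains the component $W=E_o\times C\times C$, given by $r=t=0$, with multiplicity one.
It falls under Case 2 and contributes nothing in Proposition \ref{key}.

Suppose instead that $\alpha=\beta$ is a $(1,1)$-form in the class of $C$.
Then $f^{\star}\alpha$ is $\db$-exact, whereas $\int_X\alpha\wedge\beta=-1$.
The difference is made up exactly by $\int_W\eta=\int_{E_o}\Theta\cdot\int_C\alpha\cdot\int_C\beta=1$.
\end{ex}

%====================================================================
\end{document}
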